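# Quantum ergodicity of particles with large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Pauli Hamiltonians for which the classical skew product of translational motion and spin precession is ergodic. We prove quantum ergodicity in spectral windows of width $\hbar$, uniformly for all spins $j=o(1/\hbar)$, and show that this range is optimal. Under a non-degeneracy condition on the spin coupling the convergence is also uniform over all bounded matrix valued observables, and single components of the eigenspinors become equidistributed. The condition is generic, and it is automatic for analytic Zeeman and spin-orbit couplings.

## 1 Introduction

If a classical Hamiltonian flow is ergodic on an energy shell, almost all eigenfunctions of its quantisation spread evenly over that shell as $\hbar\to0$. For scalar operators this is the theorem of Shnirelman [1], Zelditch [2] and Colin de Verdière [3]. Its semiclassical form is due to Helffer, Martinez and Robert [4].

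Spin 1/2 was included by Bolte and Glaser [5]. Bolte, Glaser and Keppeler [6] then treated every fixed spin $j$, assuming ergodicity of the flow that combines the translational motion with the precession of a unit vector. An extension to general matrix Hamiltonians, again of fixed size, is given in [7].

For growing spin two situations have been studied. Schrader and Taylor [8] and Zelditch [9] let the representation grow like $1/\hbar$. The spin then acts back on the orbit, and ergodicity of a different flow is required. Ergodic examples near flat bundles were found by Cekić and Lefeuvre [10] and by Ben Ovadia, Ma and Rodriguez-Hertz [11]. For Laplacians of flat bundles, where there is no back reaction, Ma and Ma [12] proved quantum ergodicity uniformly in the rank. The observables in these works quantise a fixed smooth function on the classical phase space, and so resolve only the lowest multipoles of the spin. See [13] for an analogue on graphs.

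We keep the Hamiltonians, the windows of width $\hbar$ and the ergodicity assumption of [6], with no flatness or hyperbolicity, and prove three statements.

- **(I)** Quantum ergodicity for smooth classical observables holds whenever $\hbar j\to0$. It always fails when $\hbar j$ stays away from zero.
- **(II)** For non-degenerate couplings it holds uniformly over all bounded $(2j+1)\times(2j+1)$ matrix symbols, including those that have no classical limit.
- **(III)** For such couplings each component with magnetic quantum number $|m|\le\eta j$, $\eta<1$, has mass $(1+o(1))/(2j+1)$ and is equidistributed, for almost all eigenspinors. The outcome of a Stern-Gerlach measurement becomes uniformly distributed in total variation.

We know of no earlier result of type (II) or (III) for a Pauli operator with growing spin.

The spin transport matrices used in [6] vary on the scale $1/j$, so they leave the usual symbol classes once $j\gg\hbar^{-1/2}$. We therefore work with commutators. These give a Szegő limit formula for each spinor component, under the condition on periodic orbits known from the scalar case [14]. High multipoles are treated by an argument modelled on velocity averaging [15]; see [16] for a quantum version of that technique. Statement (III) is a discrete quantum ergodic restriction theorem. Its proof adapts the flux identity of [17], and an argument of Furstenberg [18] replaces the asymmetry assumption of [19, 20].

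Section 2 fixes the quantisation of a large spin. Section 3 describes the dynamics and derives the Szegő formula. Statements (I) and (II) are made precise and proven in section 4, and (III) in section 5. Two appendices deal with the non-degeneracy condition and with invariant measures of the skew product.

## 2 Weyl quantisation and multipoles

Let $z=(p,x)\in\mathbb R^{2d}$, $d\ge2$. We write $\hat A$ or $\operatorname{Op}(A)$ for the Weyl operator with symbol $A$. For an order function $w\ge1$, the class $S(w)$ consists of the symbols all of whose derivatives are $O(w)$. Operator, trace and Hilbert-Schmidt norms are denoted by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\langle s\rangle=(1+s^2)^{1/2}$.

We use the standard scalar calculus [21], including the sharp Gårding inequality, the functional calculus, and the bound $\|\hat a\|_1=O(\hbar^{-d})$ for Schwartz symbols. The composition formula and the Calderón-Vaillancourt theorem also hold for operator valued symbols [22]. Their constants thus do not depend on the size of the matrices if symbols are measured in operator norm.

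Let $\boldsymbol J$ be the spin matrices on $\mathbb C^{2j+1}$, $j\ge\frac12$, with $[J_1,J_2]=\mathrm iJ_3$. Put $\kappa=\sqrt{j(j+1)}$ and $\hat{\boldsymbol n}=\boldsymbol J/\kappa$. For any vector we write $v_\pm=v_1\pm\mathrm iv_2$. On the space of spin matrices define
$$|B|_2^2=\frac{\operatorname{tr}B^\dagger B}{2j+1},\qquad L_iB=[J_i,B].$$
Under the angular momentum $\boldsymbol L$ this space splits into irreducible multipole spaces $\mathcal M_l$, $l=0,\dots,2j$. The sum of $T^\dagger T$ over an orthonormal basis of $\mathcal M_l$ is rotation invariant, hence equal to $2l+1$. Therefore
$$\|B\|\le\sqrt{2l+1}\,|B|_2,\qquad B\in\mathcal M_l. \tag{2.1}$$

Let $\mathcal H_l\subset L^2(\mathrm S^2)$ be the spherical harmonics of degree $l$, the area being normalised to one. For $l\le2j$ let $\operatorname{op}_j:\mathcal H_l\to\mathcal M_l$ be the unitary intertwiner that maps $n_+^l$ to a positive multiple of $\hat n_+^l$. For $l>2j$ put $\operatorname{op}_j=0$. This is the Stratonovich-Weyl correspondence [23] used in [6], with a definite choice of signs.

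As $j\to\infty$ the positive multiple tends to one, since $|\hat n_+^l|_2^2$ is, up to $o(1)$, a Riemann sum for $\|n_+^l\|^2_{L^2}$. The rotations of $n_+^l$ span $\mathcal H_l$, the $\hat n_i$ commute up to $O(1/j)$, and $\sum\hat n_i^2=1$. Hence, for every polynomial $h$ and any ordering of the factors,
$$\|\operatorname{op}_j(h)-h(\hat{\boldsymbol n})\|\to0\qquad(j\to\infty). \tag{2.2}$$

For $b\in C_c^\infty(\mathbb R^{2d}\times\mathrm S^2)$ let $\hat b$ be the Weyl operator with symbol $\operatorname{op}_j b(z,\cdot)$. By (2.1) its multipole expansion converges rapidly, uniformly in $j$. Thus, in norm,
$$\hat b\,\hat b'=\widehat{bb'}+o(1),\qquad \hat b^\dagger=\hat{\bar b}+o(1)\qquad(\hbar\to0,\ j\to\infty). \tag{2.3}$$

## 3 Spin dynamics and the Szegő limit formula

We consider the Pauli Hamiltonian
$$\hat H_P=\hat H_0+\hbar\,\hat{\boldsymbol C}\cdot\boldsymbol J=\hat H_0+\varepsilon\,\hat{\boldsymbol C}\cdot\hat{\boldsymbol n},\qquad\varepsilon=\hbar\kappa, \tag{3.1}$$
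on $L^2(\mathbb R^d)\otimes\mathbb C^{2j+1}$. The real symbols $H_0,C_i\in S(w)$ do not depend on $\hbar$ or $j$, and $|H_0+\mathrm i|\ge w/c$. For some $\delta>0$ the set $H_0^{-1}[E-3\delta,E+3\delta]$ is assumed to be compact and free of critical points.

Let $\Phi^t$ be the flow of $H_0$ and $\mathcal X=\{H_0,\cdot\}$ its generator. The non-empty shell $\Omega_E=H_0^{-1}(E)$ carries the Liouville probability measure $\mathrm d\mu_E=\delta(H_0-E)\,\mathrm dz/\operatorname{vol}\Omega_E$. The classical skew product $Y_{\rm cl}^t$ is generated by
$$\mathcal Y=\mathcal X+(\boldsymbol C\times\boldsymbol n)\cdot\nabla_{\boldsymbol n}.$$
*Throughout we assume that $Y^t_{\rm cl}$ is ergodic on $\Omega_E\times\mathrm S^2$ with respect to the product $\mu_{\rm cl}$ of $\mu_E$ and the normalised area.* Then $\Phi^t$ is ergodic, and as $d\ge2$ its periodic points form a $\mu_E$-null set.

Limits refer to $\varepsilon\to0$, which is equivalent to $\hbar j\to0$ and forces $\hbar\to0$. Constants $c$ are independent of $\hbar$ and $j$. To prove a uniform statement we take an arbitrary sequence of data with $\varepsilon\to0$, and let $\lim$ denote the limit along a free ultrafilter.

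The spin term in (3.1) is $\hat H_0$-bounded with bound $O(\varepsilon)$. So $\hat H_P$ is self-adjoint for small $\varepsilon$, and the resolvent identity gives
$$\|G(\hat H_P)-G(\hat H_0)\|\to0,\qquad G\in C_0(\mathbb R). \tag{3.2}$$
Fix $\chi=G\circ H_0$, where $G\in C_c^\infty(E-3\delta,E+3\delta)$, $0\le G\le1$, and $G=1$ on $[E-2\delta,E+2\delta]$. If $Q$ is the spectral projector of $\hat H_P$ for the latter interval, then
$$\|(1-\hat\chi)Q\|\to0,\qquad \operatorname{rank}Q\le4\|\hat\chi\otimes1\|_2^2\le c\,\hbar^{-d-1}. \tag{3.3}$$
In particular the spectrum near $E$ is discrete.

Fix $\omega>0$, and let $\Pi$ be the spectral projector for $I=[E-\hbar\omega,E+\hbar\omega]$. Let $\psi_1,\dots,\psi_{N_I}$ be any orthonormal eigenbasis of its range. We abbreviate
$$K=\frac{\hat H_P-E}{\hbar},\qquad W=\langle K\rangle^{-1}Q,\qquad \tau(A)=\frac{\operatorname{Tr}\Pi A}{N_I}.$$

For a matrix valued Schwartz symbol $A$, the composition formula and $\hbar J_i=\varepsilon\hat n_i$ give
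$$\mathrm i[K,\hat A]=\operatorname{Op}\big(\mathcal XA+\mathrm i\,\boldsymbol C\cdot\boldsymbol LA\big)+\varepsilon\operatorname{Op}\Big(\varrho_0A+\sum_i\big(\hat n_i\,\varrho_iA+(\varrho_i'A)\,\hat n_i\big)\Big). \tag{3.4}$$
The remainder maps $\varrho_i,\varrho_i'$ act entrywise and are uniformly bounded on Schwartz symbols. The right-hand side preserves the class of symbols for which every $L_{i_1}\cdots L_{i_q}A$ is bounded in the Schwartz space. We may therefore iterate, and obtain
$$(\mathrm i\operatorname{ad}_K)^q\,\hat b=\widehat{\mathcal Y^qb}+O(\varepsilon),\qquad b\in C_c^\infty(\mathbb R^{2d}\times\mathrm S^2). \tag{3.5}$$
With $K_\lambda=K-\lambda$ it follows that
$$\|\langle K_\lambda\rangle^{q}\,\hat b\,\langle K_\lambda\rangle^{-q}\|\le c_q\qquad(\lambda\in\mathbb R,\ q\in\mathbb Z). \tag{3.6}$$
For scalar $a$ supported in $\operatorname{supp}\chi$ and bounded $t$, Duhamel's formula yields the Egorov relation
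$$\mathrm e^{\mathrm itK}\hat a\,\mathrm e^{-\mathrm itK}=\widehat{a\circ\Phi^t}+O(\varepsilon). \tag{3.7}$$

We can now state the Szegő formula. *Uniformly over all rank-one orthogonal projectors $P$ on $\mathbb C^{2j+1}$, and for each scalar $a\in S(1)$,*
$$\operatorname{Tr}(W^2P)\le c\,\hbar^{1-d}, \tag{3.8}$$
$$\operatorname{Tr}(\Pi\,\hat aP)=2\omega\,\mathcal N\,\big(\mu_E(a)+o(1)\big),\qquad\mathcal N=\frac{\hbar\operatorname{vol}\Omega_E}{(2\pi\hbar)^d}. \tag{3.9}$$

The proof converts a trace over a short window into a macroscopic one. Let $|\lambda|\le\delta/\hbar$ and $M(\lambda)=\operatorname{Tr}(\langle K_\lambda\rangle^{-2}QP)$. Call a family $S$ *negligible* if, uniformly in $\lambda$, one has $\|S\|=o(1)$ and $\|\langle K_\lambda\rangle^qS\langle K_\lambda\rangle^q\|=O(1)$ for every $q$. Interpolation then gives $\|\langle K_\lambda\rangle S\langle K_\lambda\rangle\|=o(1)$, and also $S(1-Q)=O(\hbar^\infty)$. By (3.3), therefore,
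$$|\operatorname{Tr}(QSP)|\le o(1)M(\lambda)+O(\hbar^\infty). \tag{3.10}$$
For example, $f(K_\lambda)(1-\hat\chi)$ is negligible for every Schwartz function $f$.

Now let $f(s)=\int\tilde f(t)\,\mathrm e^{\mathrm its}\mathrm dt$ with $\tilde f\in C_c^\infty(-T,T)$, and put $F(s)=\int_{-\infty}^sf$. Call a smooth $a$ supported in $\operatorname{supp}\chi$ *$T$-small* if some real $\theta\in C_c^\infty$ satisfies $\mathcal X\theta=1$ on $\Phi^t(\operatorname{supp}a)$ for all $|t|\le T$. By the flow box theorem this holds when $a$ is supported close enough to a point with no period in $(0,2T]$. For such $a$ we claim that
$$S=\big(\mathrm i[F(K_\lambda),\hat\theta]-f(K_\lambda)\big)\hat a$$
is negligible. Indeed,
$$S=\int\tilde f(t)\int_0^1\mathrm e^{\mathrm iutK_\lambda}\big(\mathrm i[K,\hat\theta]-1\big)\mathrm e^{\mathrm i(1-u)tK_\lambda}\,\hat a\ \mathrm du\,\mathrm dt,$$
which is $O(\varepsilon)$ by (3.5) and (3.7).

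For the weighted bounds, write $F$ as a multiple of the Heaviside function plus a rapidly decreasing function. The second part is covered by (3.6). For the first, let $\Pi_n=1_{[n,n+1)}(K_\lambda)$. The commutator consists of the blocks $\pm\Pi_n\hat\theta\,\Pi_{n'}$ with $n$ and $n'$ on opposite sides of the jump. By (3.6) these decay faster than any power of $|n-n'|=|n|+|n'|$. This proves the claim, and also shows that $(1-Q)[F(K_\lambda),\hat\theta]=O(\hbar^\infty)$.

Since $\hat\theta$ commutes with $P$, cyclicity of the trace and (3.10) give
$$\operatorname{Tr}\big(Qf(K_\lambda)\hat aP\big)=\operatorname{Tr}\big(F(K_\lambda)\,\mathrm i[\hat\theta,\hat a]P\big)+o(1)M(\lambda)+O(\hbar^\infty). \tag{3.11}$$
The first term on the right is $O(\hbar^{1-d})$.

Choose $T_0>0$ such that no point of $\operatorname{supp}\chi$ has a period in $(0,2T_0]$. Choose $\rho\ge0$ with $\tilde\rho\in C_c^\infty(-T_0,T_0)$ and $\rho\ge1$ on $[-1,1]$. Splitting $\chi$ into $T_0$-small pieces, we get
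$$\operatorname{Tr}(Q\rho(K_\lambda)P)\le c\,\hbar^{1-d}+o(1)M(\lambda).$$
Integrate this against $\langle\lambda\rangle^{-2}$ over $|\lambda|\le\delta/\hbar$. The left-hand side becomes at least $c^{-1}M(0)-c\,\hbar^2\operatorname{rank}Q$. The right-hand side becomes at most $c\,\hbar^{1-d}+o(1)M(0)$. As $M(0)$ is finite, (3.8) follows from (3.3).

Next fix $\lambda$. For real $\alpha\in C_c^\infty$ consider the positive measures
$$G\mapsto(2\pi\hbar)^d\operatorname{Tr}\big(G(\hat H_P)\hat\alpha^2P\big).$$
By (3.2) they converge, together with their total masses, to the image of $\alpha^2\mathrm dz$ under $H_0$, which has no atom at $E$. Up to $o(\hbar^{-d})$ in trace norm, $\mathrm i\hbar^{-1}[\hat\theta,\hat a]$ is a linear combination of such squares. The function $F((\cdot-E)/\hbar-\lambda)$ is bounded and tends to a step, uniformly away from $E$. So the first term on the right of (3.11), divided by $\mathcal N$, tends to
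$$\frac{\int f}{\operatorname{vol}\Omega_E}\int_{H_0>E}\{\theta,a\}\,\mathrm dz=\mu_E(a\,\mathcal X\theta)\int f=\mu_E(a)\int f. \tag{3.12}$$

For $0\le a\in S(1)$ put $\sigma_a(f)=\lim\mathcal N^{-1}\operatorname{Tr}(Qf(K)\hat aP)$. By (3.8) and the Gårding inequality this is a positive functional, continuous in the norm $\sup\langle s\rangle^2|f(s)|$. Moreover $\sigma_a=\sigma_{\chi a}$ on Schwartz functions, because $\sigma_{1-\chi}$ vanishes on them. A splitting into $T_0$-small pieces gives $\sigma_a(\rho(\cdot-\lambda))=\mu_E(a)\int\rho$ for all $\lambda$. Hence $|\sigma_a(f)|\le c_f\,\mu_E(a)$ for every Schwartz function $f$.

For arbitrary $T$, the points of $\operatorname{supp}\chi$ with a period in $(0,2T]$ form a compact $\mu_E$-null set. So $\chi a$ is a sum of $T$-small pieces and of a non-negative remainder with arbitrarily small mean. By (3.12), $\sigma_a(f)=\mu_E(a)\int f$ whenever $\tilde f\in C_c^\infty$, and by density for all Schwartz functions. Approximating $1_{[-\omega,\omega]}$ from both sides and using linearity in $a$ proves (3.9).

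In particular $N_I\sim2\omega(2j+1)\mathcal N$. Diagonalising the hermitian and anti-hermitian parts of a matrix $B$, we also obtain, uniformly in $B$,
$$\tau(\hat a\otimes B)=\mu_E(a)\frac{\operatorname{tr}B}{2j+1}+o(1)\frac{\operatorname{tr}|B|}{2j+1}. \tag{3.13}$$

## 4 Quantum ergodicity

For a matrix symbol $B$ the quantum variance is
$$S_2(B)=\frac1{N_I}\sum_k\big|\langle\psi_k,\hat B\psi_k\rangle-\overline B\big|^2,\qquad\overline B=\frac{\operatorname{tr}\mu_E(B)}{2j+1}.$$
The theorem of [6] says that $S_2(B)\to0$ for fixed $j$ and $B$. We shall prove the following two extensions.

**(I)** *For every $b\in C_c^\infty(\mathbb R^{2d}\times\mathrm S^2)$,*
$$\lim_{\hbar j\to0}\ \frac1{N_I}\sum_k\big|\langle\psi_k,\hat b\,\psi_k\rangle-\mu_{\rm cl}(b)\big|^2=0. \tag{4.1}$$

The second requires a non-degeneracy condition, discussed in appendix A.

**(A)** For each $\boldsymbol\xi\in\mathbb R^3$ the function $\boldsymbol\xi\cdot\boldsymbol C$ either vanishes identically on $\mathbb R^{2d}$ or is non-zero $\mu_E$-almost everywhere.

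**(II)** *Assume (A). Fix constants $c_\alpha$, and let $\mathfrak B_j$ be the set of all $(2j+1)\times(2j+1)$ matrix symbols with $\sup_z\|\partial^\alpha B(z)\|\le c_\alpha$ for all $\alpha$. Then*
$$\lim_{\hbar j\to0}\ \sup_{B\in\mathfrak B_j}S_2(B)=0. \tag{4.2}$$

We treat both together. Take any sequence of $\hbar$, $j$, eigenbases and symbols $B\in\mathfrak B_j$, with $B=\operatorname{op}_jb$ in case (I). Let $c_k$ be the complex conjugate of $\langle\psi_k,\hat B\psi_k\rangle-\overline B$, and put
$$\ell(A)=\lim\frac1{N_I}\sum_kc_k\langle\psi_k,\hat A\psi_k\rangle .$$
We have to show that $\ell(B-\overline B)=0$. The $c_k$ are bounded, so $|\ell(A)|^2\le c\lim\tau(\hat A^\dagger\hat A)$.

Let $\mathcal V$ be the Hilbert space of $|\cdot|_2$-bounded sequences of spin matrices, modulo those with $\lim|\cdot|_2=0$. Consider a finite sum $A=\sum a_s\otimes B_s$ with $a_s\in C_c^\infty$ and $B_s\in\mathcal V$. Since $\operatorname{tr}|B_s^\dagger B_{s'}|\le(2j+1)|B_s|_2|B_{s'}|_2$, formula (3.13) gives
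$$\lim\tau(\hat A^\dagger\hat A)=\int\|A(z)\|_{\mathcal V}^2\,\mathrm d\mu_E.$$
Hence there is a $u\in L^2(\Omega_E;\mathcal V)$ with
$$\ell(A)=\int\langle u(z),A(z)\rangle_{\mathcal V}\,\mathrm d\mu_E. \tag{4.3}$$
This identity extends to $A=B-\overline B$. By (3.3) we may multiply the symbol by $\chi$. Its Fourier series on a large cube, multiplied by a cut-off, is then a sum of product symbols that converges rapidly and uniformly in $j$.

Commutators with $K$ have zero expectation in eigenspinors. Let $T\in\mathcal V$ be represented by a sequence for which $|L_iT|_2$ is bounded whenever $C_i\not\equiv0$. Apply (3.4) to $a\otimes T$. Its remainder consists of terms $\varepsilon R\otimes T'$ with $\|R\|$ and $|T'|_2$ bounded, and by (3.13) these do not contribute to $\ell$. Thus
$$\ell\Big(\mathcal Xa\otimes T+\mathrm i\sum_iaC_i\otimes L_iT\Big)=0. \tag{4.4}$$

Decompose $\mathcal V=\big(\bigoplus_l\mathcal V_l\big)\oplus\mathcal V_\infty$, where $\mathcal V_l$ consists of the sequences in $\mathcal M_l$. Each $\mathcal V_l$ is zero or is identified with $\mathcal H_l$ by $\operatorname{op}_j$. The space $\mathcal V_\infty$ consists of the sequences whose component in every fixed $\mathcal M_l$ tends to zero.

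For $T\in\mathcal V_l$, equation (4.4) says that the component $u_l$, viewed as a function on $\Omega_E\times\mathrm S^2$, satisfies $\mathcal Yu_l=0$ weakly. By ergodicity it is constant. So $u$ is the sum of a constant multiple of the identity matrix and of its component $u_\infty$ in $\mathcal V_\infty$. The constant does not contribute to $\ell(B-\overline B)$. In case (I) the values $B(z)$ are orthogonal to $\mathcal V_\infty$, and (4.1) is proven.

For (II) it remains to show that $u_\infty=0$. The coupling cannot be everywhere parallel to a fixed vector $\boldsymbol e$, since $\boldsymbol e\cdot\boldsymbol n$ would be invariant. After a constant rotation, (A) therefore provides $r\in\{2,3\}$ such that $C_i\equiv0$ for $i>r$ and
$$\mu_E\{\boldsymbol\xi\cdot\boldsymbol C=0\}=0\qquad\text{for all }\boldsymbol\xi\in\mathbb R^r\setminus\{0\}. \tag{4.5}$$
Put $\Lambda=(\sum_{i\le r}L_i^2)^{1/2}$, so that $\Lambda^2\ge l$ on $\mathcal M_l$, and set $\Lambda^{-1}=0$ on $\mathcal M_0$. The contractions $\Xi_i=L_i\Lambda^{-1}$, $i\le r$, act on $\mathcal V_\infty$, whereas $\Lambda^{-1}$ vanishes there. Inserting $\Lambda^{-1}T$ with $T\in\mathcal V_\infty$ into (4.4) yields
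$$\big(\boldsymbol C(z)\cdot\boldsymbol\Xi\big)^\dagger u_\infty(z)=0\qquad\text{for almost all }z. \tag{4.6}$$

Let $r=3$. Then $\Lambda$ commutes with $\boldsymbol L$, and $[\Xi_1,\Xi_2]=\mathrm i\,\Xi_3\Lambda^{-1}$, and cyclically. On $\mathcal V_\infty$ the $\Xi_i$ are thus commuting self-adjoint operators with $\sum\Xi_i^2=1$. Any $T\in\mathcal V_\infty$ has a joint spectral measure $\rho_T$ on the unit sphere of $\mathbb R^r$. The projection of $T$ to the kernel of $\boldsymbol C(z)\cdot\boldsymbol\Xi$ has squared norm $\rho_T\{\boldsymbol\xi:\boldsymbol\xi\cdot\boldsymbol C(z)=0\}$. By (4.5) and Fubini's theorem this vanishes for almost all $z$. Hence $\langle u_\infty(z),T\rangle=0$ almost everywhere for each $T$, and $u_\infty=0$.

For $r=2$, appendix A splits $\mathcal V_\infty$ into a part where this argument applies and a part where (4.6) has only the zero solution. This completes the proof of (4.2).

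The range $\hbar j\to0$ is optimal for every system of the type considered. Suppose that $\hbar\to0$ and $\varepsilon\ge\varepsilon_0>0$, and that normalised solutions of $\hat H_P\psi=E'\psi$ with $E'\to E$ satisfy $\langle\psi,\hat b\psi\rangle\to\mu_{\rm cl}(b)$ for all $b$. Taking $b=\chi\,\boldsymbol C\cdot\boldsymbol n$ and using (2.2) and the composition formula, we find
$$0=\varepsilon^{-1}\langle\psi,\hat b(\hat H_P-E')\psi\rangle\longrightarrow\mu_{\rm cl}\big((\boldsymbol C\cdot\boldsymbol n)^2\big)=\tfrac13\mu_E(|\boldsymbol C|^2).$$
The right-hand side is positive by ergodicity. Beyond our range, therefore, no sequence of eigenspinors has the limit $\mu_{\rm cl}$.

## 5 Equidistribution of spinor components

Fix a unit vector $\boldsymbol e$, and write $\psi_k=\sum_m\psi_{k,m}\otimes|m\rangle$ in the eigenbasis of $\boldsymbol e\cdot\boldsymbol J$. A single component is measured by $(2j+1)\,\hat a\otimes|m\rangle\langle m|$. The norm of this observable grows with $j$, so it is not covered by (4.2).

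**(III)** *Assume that $\boldsymbol e\times\boldsymbol C\ne0$ holds $\mu_E$-almost everywhere; under (A) this is true for every $\boldsymbol e$. Then, for each scalar $a\in S(1)$ and each $0<\eta<1$,*
$$\lim_{\hbar j\to0}\ \max_{|m|\le\eta j}\ \frac1{N_I}\sum_k\big|(2j+1)\langle\psi_{k,m},\hat a\,\psi_{k,m}\rangle-\mu_E(a)\big|=0. \tag{5.1}$$
*Moreover,*
$$\lim_{\hbar j\to0}\ \frac1{N_I}\sum_k\sum_{m=-j}^j\Big|\,\|\psi_{k,m}\|^2-\frac1{2j+1}\Big|=0. \tag{5.2}$$

For bounded $j$ both claims follow from (4.1) and (3.3), because $\operatorname{op}_j$ is onto. So let $j\to\infty$. By (3.13) the indices $|m|>\eta j$ contribute at most $2(1-\eta)+o(1)$ to (5.2), and it suffices to prove (5.1). By (3.13) and the Cauchy-Schwarz inequality we may replace $a$ by $\chi^2a$. By linearity we may then take $a=\alpha^2$, with $\alpha$ real and supported in $\operatorname{supp}\chi$.

Let $\boldsymbol e=\boldsymbol e_3$ and $\lim m/\kappa=\cos\vartheta$, with $\sin\vartheta>0$. The level $m$ corresponds to the circle $\boldsymbol n(\varphi)=(\sin\vartheta\cos\varphi,\sin\vartheta\sin\varphi,\cos\vartheta)$.

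We first set up a calculus near this level. For a bounded $R$ on $L^2(\mathbb R^d)$, the bound (3.8) gives
$$\big\|W\big(R\otimes|v\rangle\langle v'|\big)W\big\|_1\le\frac{c\,N_I}{2j+1}\,\|R\|\,|v|\,|v'|. \tag{5.3}$$
To a smooth, compactly supported function $\zeta(z,\varphi,\varphi')=\sum\zeta_{ss'}(z)\,\mathrm e^{\mathrm is\varphi-\mathrm is'\varphi'}$ we assign
$$Z(\zeta)=(2j+1)\sum_{s,s'}\hat\zeta_{ss'}\otimes|m+s\rangle\langle m+s'|,$$
where basis vectors outside the allowed range are zero. By (5.3), $\|WZ(\zeta)W\|_1\le cN_I\|\zeta\|_{C^q}$ for a fixed $q$.

Write $A\simeq A'$ if $\lim N_I^{-1}\|W^2(A-A')W^2\|_1=0$. The expectation values of $A$ and $A'$ then agree *in the mean*, that is, the average over $k$ of the modulus of their difference tends to zero. Operators of norm $o(1)$ are $\simeq0$.

The matrices $\hat n_\pm$ map $|m+s\rangle$ to $\sin\vartheta\,|m+s\pm1\rangle+o(1)$, and $\hat n_3$ multiplies it by $\cos\vartheta+o(1)$. Expanding in spherical harmonics and using (2.1), (2.2) and (5.3), we obtain
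$$\hat b\,Z(\zeta)\,\hat b'\simeq Z\big(b(z,\boldsymbol n(\varphi))\,\zeta\,b'(z,\boldsymbol n(\varphi'))\big). \tag{5.4}$$
In the same way $\kappa^{-1}[K,Z(\zeta)]\simeq Z(\Delta\zeta)$, where $\Delta=\boldsymbol C(z)\cdot(\boldsymbol n(\varphi)-\boldsymbol n(\varphi'))$; the commutator with $\hat H_0$ contributes only $O(1/\kappa)$. Since $\|KW\|\le1$ and $\kappa\to\infty$, it follows that
$$Z(\Delta\zeta)\simeq0. \tag{5.5}$$

The classical spin crosses the circle with velocity
$$g(z,\varphi)=(\boldsymbol C\times\boldsymbol n(\varphi))_3=-\partial_\varphi\big(\boldsymbol C\cdot\boldsymbol n(\varphi)\big),$$
which is non-zero almost everywhere by assumption. Write $\alpha=\beta_++\beta_-+\beta_0$ with real, smooth, compactly supported functions of $(z,\varphi)$. We choose $\beta_\pm$ supported in $\{\pm g>0\}$ over $\operatorname{supp}\chi$, and $\beta_0$ as small as we please in $L^2(\mathrm d\mu_E\,\mathrm d\varphi/2\pi)$.

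For real $\beta=\sum\beta^{(s)}(z)\,\mathrm e^{\mathrm is\varphi}$ define
$$V_\beta=\sqrt{2j+1}\,\sum_s\operatorname{Op}(\beta^{(s)})\otimes|m+s\rangle:\ L^2(\mathbb R^d)\to L^2(\mathbb R^d)\otimes\mathbb C^{2j+1},$$
and put $V_\pm=V_{\beta_\pm}$. Then $V_\beta V_{\beta'}^\dagger\simeq Z(\beta(\varphi)\beta'(\varphi'))$, and (3.13) gives $\lim\tau(V_\beta V_\beta^\dagger)=\|\beta\|_{L^2}^2$. The quantity of interest is
$$(2j+1)\|\hat\alpha\psi_{k,m}\|^2=\big\|(V_++V_-+V_{\beta_0})^\dagger\psi_k\big\|^2.$$
The terms containing $\beta_0$ are small in the mean. It is therefore enough to show, in the mean, that $\|V_\pm^\dagger\psi_k\|^2$ approaches its average and that $\langle\psi_k,V_+V_-^\dagger\psi_k\rangle$ tends to zero.

The first assertion comes from the flux through the level $m$. Let $\Theta$ be the projector on $J_3>m$. Then
$$\mathrm i[K,\Theta]=\tfrac{\mathrm i}2\sqrt{\kappa^2-m(m+1)}\,\big(\hat C_+\otimes|m\rangle\langle m+1|-\hat C_-\otimes|m+1\rangle\langle m|\big).$$
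In the calculus above this has the symbol $\phi=\frac{\mathrm i}4\sin\vartheta\,(C_+\mathrm e^{-\mathrm i\varphi'}-C_-\mathrm e^{\mathrm i\varphi})$, which equals $g/2$ at $\varphi=\varphi'$.

Choose a real $b\in C_c^\infty(\mathbb R^{2d}\times\mathrm S^2)$ that equals $\beta_\pm\sqrt{2/|g|}$ on the circle. The function $\beta_\pm(\varphi)\beta_\pm(\varphi')\mp b(\varphi)\,\phi\,b(\varphi')$ vanishes at $\varphi=\varphi'$, and is supported where both angles lie in the half circle $\{\pm g>0\}$. There $\Delta$ vanishes only at $\varphi=\varphi'$, and to first order. So the function is a smooth multiple of $\Delta$, and (5.5) and (3.5) give
$$\pm V_\pm V_\pm^\dagger\simeq\hat b\,\mathrm i[K,\Theta]\,\hat b\simeq\mathrm i[K,\hat b\,\Theta\,\hat b]-\widehat{\mathcal Yb}\,\Theta\,\hat b-\hat b\,\Theta\,\widehat{\mathcal Yb}. \tag{5.6}$$

The commutator has zero expectation values. In the other two terms replace $\Theta$ by a polynomial $h(\hat n_3)$. By (2.1) and (3.13) the error in the mean is at most $c\lim|\Theta-h(\hat n_3)|_2$. This can be made arbitrarily small, because the eigenvalues of $\hat n_3$ are equally spaced. After the replacement (2.3) and (4.1) apply, which proves the first assertion.

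Relation (5.6) also yields a bound needed for the interference term. Put $U_\pm=W^2V_\pm$, so that $\|U_\pm\|_2^2=O(N_I)$. By (5.6), $U_+U_+^\dagger$ is an operator of norm at most some $c_0$, plus one of trace norm $o(N_I)$. If $P_0$ is its spectral projector for $(2c_0,\infty)$, then
$$\|P_0U_+\|_2^2\le c_0\operatorname{Tr}P_0+o(N_I)\le\tfrac12\|P_0U_+\|_2^2+o(N_I).$$
Thus $\|P_0U_+\|_2^2=o(N_I)$, while $\|(1-P_0)U_+\|^2\le2c_0$. For every norm-bounded sequence of operators $A$ we conclude that
$$\lim N_I^{-1}\big|\operatorname{Tr}(AU_+U_-^\dagger)\big|\le c\lim N_I^{-1/2}\|A\|_2, \tag{5.7}$$
with $c$ independent of $A$.

Let $\zeta_0=\beta_+(\varphi)\beta_-(\varphi')$. Choose phases $c_k$ with $c_k\langle\psi_k,Z(\zeta_0)\psi_k\rangle\ge0$, and put
$$D=\sum_kc_k|\psi_k\rangle\langle\psi_k|,\qquad\Gamma(\zeta)=\lim N_I^{-1}\operatorname{Tr}\big(DZ(\zeta)\big).$$
By (5.5), $\Gamma$ is a distribution supported in $\{\Delta=0\}$. The second assertion reads $\Gamma(\zeta_0)=0$.

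For a finite sum $F(y,y')=\sum b_i(y)b_i'(y')$ of test functions on $(\mathbb R^{2d}\times\mathrm S^2)^2$, put $A_F=\sum\hat b_i'A\,\hat b_i$. Consider the Hilbert space of operator sequences with the norm $\lim N_I^{-1/2}\|\cdot\|_2$. By (2.3), left and right multiplication by $\hat b$ define two commuting $*$-representations on it. They are bounded by $\sup|b|$, as one sees by writing $c^2-|b|^2$ as a square. The spectral theorem thus gives finite measures $\nu_q$ with
$$\lim N_I^{-1}\|(K^qD)_F\|_2^2=\int|F|^2\,\mathrm d\nu_q .$$

Let $\nu=\nu_0+\dots+\nu_4$. By (3.13) this measure lives on $(\Omega_E\times\mathrm S^2)^2$, and its projection to either copy of $\Omega_E$ is at most $c\,\mu_E$. Let $\mathcal Y_1,\mathcal Y_2$ denote $\mathcal Y$ acting on $y$ and on $y'$. Since $D$ commutes with $K$, the trace of $(K^qD)^\dagger[K,(K^qD)_F]$ vanishes. By (3.5) this means that $\int(\mathcal Y_1+\mathcal Y_2)F\,\mathrm d\nu_q=0$. Hence $\nu$ is invariant under $Y_{\rm cl}^t\times Y_{\rm cl}^t$.

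In the product $F\zeta_0$ we evaluate $F$ at $((z,\boldsymbol n(\varphi)),(z,\boldsymbol n(\varphi')))$. By (5.4),
$$\Gamma(F\zeta_0)=\lim N_I^{-1}\operatorname{Tr}\big(D_FZ(\zeta_0)\big).$$
By (3.6), $D_F=W^2AW^2+O(\hbar^\infty)$ in trace norm, where $A=(1+K^2)D_F(1+K^2)$ is bounded. Commuting the powers of $K$ inwards with (3.5) and applying (5.7), we arrive at
$$|\Gamma(F\zeta_0)|\le c\sum_{q,q'=0}^2\big\|\mathcal Y_1^q\mathcal Y_2^{q'}F\big\|_{L^2(\nu)}. \tag{5.8}$$
By density this holds for all smooth, compactly supported $F$.

Let $\mathcal R$ be the compact set of pairs $((z,\boldsymbol n(\varphi)),(z,\boldsymbol n(\varphi')))$ that come from $\operatorname{supp}\zeta_0\cap\{\Delta=0\}$. For such a pair $\boldsymbol n(\varphi)-\boldsymbol n(\varphi')$ is non-zero and orthogonal to both $\boldsymbol e$ and $\boldsymbol C(z)$. It is therefore parallel to $\boldsymbol e\times\boldsymbol C(z)\neq0$. Appendix B shows that, for small $t_0$, the compact set
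$$\mathcal R(t_0)=\big\{(Y_{\rm cl}^ty,Y_{\rm cl}^{t'}y'):(y,y')\in\mathcal R,\ |t|,|t'|\le t_0\big\}$$
has $\nu$-measure zero.

Take a smooth $F_0$ with $0\le F_0\le1$ that equals one near $\mathcal R(t_0/2)$. Let $F$ be its average along the two flows, with a fixed smooth probability density supported in $|t|,|t'|\le t_0/2$. Then $F=1$ near $\mathcal R$, so that $\Gamma(F\zeta_0)=\Gamma(\zeta_0)$. The derivatives in (5.8) are bounded independently of $F_0$. As $\operatorname{supp}F_0$ shrinks, their supports lie in arbitrarily small neighbourhoods of $\mathcal R(t_0)$. Hence $\Gamma(\zeta_0)=0$, and (5.1) is proven.

The numbers $\|\psi_{k,m}\|^2$ are the probabilities of the outcomes of a Stern-Gerlach measurement along $\boldsymbol e$. By (5.2) and Markov's inequality, every sequence with $\hbar j\to0$ admits a set of eigenspinors of density one on which
$$\sup_{|f|\le1}\Big|\langle\psi_k,f(\boldsymbol e\cdot\boldsymbol J)\psi_k\rangle-\frac1{2j+1}\sum_mf(m)\Big|\to0 .$$
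Here the observable may even be chosen after the eigenspinor. Our arguments give no rate of convergence. They also leave open whether (A) can be dropped from (II), and whether (5.1) extends to $m=\pm j$.

## A The non-degeneracy condition

We first complete the proof of (4.2) for $r=2$. In the standard basis $T_{lm}$ of $\mathcal M_l$, $l\ge1$, the operator $\Lambda^2$ has the eigenvalues $\Lambda_{lm}^2=l(l+1)-m^2$. With $s=l-|m|$ we have
$$\Xi_\pm T_{lm}=\Big(1\mp\frac m{\Lambda_{lm}^2}\Big)^{1/2}T_{l,m\pm1},\qquad\frac{|m|}{\Lambda_{lm}^2}\le\frac1{s+1}. \tag{A.1}$$
Let $\mathcal E_s^\pm\subset\mathcal V_\infty$ consist of the sequences in the span of the $T_{l,\pm(l-s)}$. These spaces are mutually orthogonal. The sums $\mathcal E^\pm=\bigoplus_s\mathcal E_s^\pm$ are invariant under $\Xi_+$, $\Xi_-$ and their adjoints.

On the orthogonal complement of $\mathcal E^+\oplus\mathcal E^-$ the index $s$ tends to infinity. By (A.1), $\Xi_+$ is there a unitary shift with inverse $\Xi_-$. So $\Xi_1$ and $\Xi_2$ are commuting and self-adjoint with $\Xi_1^2+\Xi_2^2=1$, and the argument of section 4 applies.

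On $\mathcal E_s^+$ we have $m/\Lambda_{lm}^2\to1/(2s+1)$. Thus $\Xi_+$ is $\sqrt{2s/(2s+1)}$ times a unitary map onto $\mathcal E_{s-1}^+$, and is zero for $s=0$. Likewise $\Xi_-$ is $\sqrt{(2s+2)/(2s+1)}$ times a unitary map onto $\mathcal E^+_{s+1}$. Now $\boldsymbol C\cdot\boldsymbol\Xi=\frac12(C_-\Xi_++C_+\Xi_-)$, with $|C_+|=|C_-|\ne0$ almost everywhere. The components $v_s\in\mathcal E_s^+$ of a solution of (4.6) therefore satisfy
$$(s+1)\|v_{s+1}\|^2=s\|v_{s-1}\|^2 .$$
Hence $(s+1)\|v_s\|^2$ is non-decreasing along the even and along the odd integers. Square summability forces all $v_s$ to vanish. The same reasoning applies to $\mathcal E^-$.

The remaining remarks concern the scope of (A) and are not used in the proofs. Suppose that $H_0=\frac12(p-\boldsymbol A(x))^2+V(x)$, that $\boldsymbol C$ is affine in $p$, and that all coefficients are real analytic. This covers Zeeman, spin-orbit and Rashba couplings. Ergodicity makes $\Omega_E$ connected, so $\boldsymbol\xi\cdot\boldsymbol C$ is either non-zero almost everywhere or zero on all of $\Omega_E$. In the second case it vanishes on a sphere of momenta over each point of the open set $\{V<E\}$. Being affine in $p$ and analytic, it then vanishes identically. So in this class (II) and (III) hold under the ergodicity assumption of [6] alone.

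Condition (A) is also generic among smooth couplings. Almost everywhere on the zero set of $\boldsymbol\xi\cdot\boldsymbol C$ in $\Omega_E$ its differential vanishes too, so the $3\times2d$ matrix $(\boldsymbol C,\mathrm d\boldsymbol C)$ has rank less than three there. By Thom's transversality theorem, for generic $\boldsymbol C$ this happens only on a null set.

Finally, all hypotheses can be met together. Closed non-orientable surfaces with negative Euler characteristic divisible by four have Lagrangian embeddings in $\mathbb R^4$ [24]. In a Weinstein neighbourhood let $H_0$ be the kinetic energy of a hyperbolic metric, increasing to a constant outside. For small $E>0$ the flow on $\Omega_E$ is an Anosov geodesic flow. Its $\mathrm{SU}(2)$ extension, and with it the factor $Y_{\rm cl}^t$, is ergodic for generic smooth $\boldsymbol C$ [25].

## B Invariant measures of $Y^t_{\rm cl}$

We first recall an argument of Furstenberg [18]. *A finite $Y_{\rm cl}^t$-invariant measure whose projection to $\Omega_E$ is absolutely continuous with respect to $\mu_E$ is a multiple of $\mu_{\rm cl}$.*

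Let $f$ be continuous. For $\mu_E$-almost every $z$, its time averages converge to $\mu_{\rm cl}(f)$ on a dense subset of the fibre over $z$. The flow maps fibres isometrically, so the averages are equicontinuous on that fibre and converge on all of it. Integrating them against the given measure proves the statement.

Now let $\nu$ and $\mathcal R$ be as in section 5, and discard the points that do not lie over $\Omega_E$. Let $4t_0$ be smaller than all periods of $\Phi^t$ on $\Omega_E$. The Borel set
$$\mathcal O=\big\{\big((z,\boldsymbol n),Y_{\rm cl}^t(z,\boldsymbol n')\big):z\in\Omega_E,\ \boldsymbol n\ne\boldsymbol n',\ |t|\le2t_0\big\}$$
is invariant under the diagonal flow and contains $\mathcal R(t_0)$. A point of $\mathcal O$ determines $t$ and $\boldsymbol n'$ uniquely. We may therefore define $\pi:\mathcal O\to\Omega_E\times\mathrm S^2$ by assigning to it the point $(z,(\boldsymbol n-\boldsymbol n')/|\boldsymbol n-\boldsymbol n'|)$.

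Precession acts by rotations, so $\pi$ intertwines the diagonal flow with $Y_{\rm cl}^t$. By the statement above, $\pi_*(\nu|_{\mathcal O})$ is a multiple of $\mu_{\rm cl}$. On the other hand,
$$\pi(\mathcal R(t_0))\subset\Big\{Y_{\rm cl}^t\Big(z,\pm\frac{\boldsymbol e\times\boldsymbol C(z)}{|\boldsymbol e\times\boldsymbol C(z)|}\Big):\boldsymbol e\times\boldsymbol C(z)\ne0,\ |t|\le t_0\Big\}.$$
The right-hand side is a smooth image of a manifold of dimension $2d$ in a manifold of dimension $2d+1$, and so has $\mu_{\rm cl}$-measure zero. It follows that $\nu(\mathcal R(t_0))=0$.
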